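\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[textwidth=17cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{set}[thm]{Settings}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
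\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Associated bundles and klt fibres]{A numerical criterion for associated bundles and fibrations with klt fibres in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a fibration with normal geometric generic fibre over a smooth projective base is an associated fibre bundle as soon as it has a nef polarization for which two intersection numbers vanish.
In characteristic $p>0$, we deduce that $(X,\Delta)\to Y$ is an associated bundle if $-K_{X/Y}-\Delta$ is nef and the geometric generic fibre is uniformly klt. This covers strongly $F$-regular fibres and all klt fibres with a log resolution, and needs no Cohen--Macaulay or Cartier index hypothesis.
If $-K_{X/Y}-\Delta$ is semi-ample, the fibration becomes a product after a finite cover, which answers a question of Ejiri.
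\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The simplest families with constant fibre are obtained by twisting a product by a torsor.

\begin{defn}
Let $f:(X,\Delta)\to Y$ be a morphism over a field $k$, let $y\in Y(k)$, and let $P\to Y$ be a torsor under an affine group scheme $G$.
We call $f$ an \textbf{$(X_y,\Delta_y)$-bundle associated to $P$} if $G$ acts on $X_y$, preserving the subscheme $D_y$ for every component $D$ of $\Delta$, and there is a $Y$-isomorphism $X\cong P\times^G X_y$ which identifies every $D$ with $P\times^G D_y$.
\end{defn}

Over the complex numbers, nefness of the relative anticanonical divisor forces such a structure. The following theorem extends work of Cao and H\"oring \cite{CH19}.

\begin{thm}[{\cite[Theorem 4.1]{MW25}}]
Let $f:(X,\Delta)\to Y$ be a fibration from a complex projective klt pair to a smooth projective variety. If $-K_{X/Y}-\Delta$ is nef, then $f$ is analytically a bundle associated to the universal cover of $Y$.
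\end{thm}

In characteristic $p>0$ one has to restrict the singularities of the geometric generic fibre, see \cite[Section 9]{Eji23}. For strongly $F$-regular fibres, Patakfalvi and Zdanowicz \cite{PZ26} proved isotriviality when $-K_{X/Y}-\Delta$ is semi-ample, and Ejiri \cite{Eji23} constructed in the nef case a polarization with numerically flat direct images.
Y. Zhang showed that numerical flatness of the direct images of all powers of a polarization, and of their twists by ideals of the boundary, makes $f$ a bundle associated to Langer's S-universal cover $\widetilde Y^S\to Y$ \cite[Theorem 1.5]{Zha26}. He deduced:

\begin{thm}[{\cite[Theorem 1.6]{Zha26}}]\label{thm: Zhang}
Let $f:(X,\Delta)\to Y$ be a fibration of projective varieties over a perfect field $k$ of characteristic $p>0$, with $Y$ smooth and $y\in Y(k)$. Assume that
\begin{enumerate}
\item $X$ is Cohen--Macaulay, and $K_X$ and all components of $\Delta$ are $\bbQ$-Cartier,
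\item the geometric generic fibre $(X_{\overline\eta},\Delta_{\overline\eta})$ is strongly $F$-regular,
\item $-K_{X/Y}-\Delta$ is nef, and its Cartier index is prime to $p$.
\end{enumerate}
Then $f$ is an $(X_y,\Delta_y)$-bundle associated to $\widetilde Y^S$.
\end{thm}

When $Y$ is an abelian variety, Fan and L. Zhang \cite{FZ26} have since proved local triviality after an isogeny with no assumption on the fibres, for $(X,\Delta)$ strongly $F$-regular of index prime to $p$. Over an arbitrary base, two problems remain.

\begin{que}\label{que: main}
\begin{enumerate}
\item Does Theorem \ref{thm: Zhang} hold for klt fibres, without assumption (1) and without the condition on the index?
\item (\cite[Question 1.16]{Eji23}) If the geometric generic fibre is strongly $F$-regular and $-K_{X/Y}-\Delta$ is semi-ample, does $f$ become a product over a finite cover of $Y$?
\end{enumerate}
\end{que}

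We answer the second question affirmatively. We answer the first affirmatively under a uniform version of the klt condition, which is automatic in relative dimension at most three.

\subsection{The numerical criterion}
In Section \ref{section: criterion} we replace the infinitely many flatness conditions in Zhang's criterion by nefness and two equations.

\begin{thm}[cf. Theorem \ref{thm: criterion in text}]\label{thm: criterion}
Let $f:(X,\Delta)\to Y$ be a fibration from a projective pair to a smooth projective variety of dimension $d$ over a perfect field $k$ of characteristic $p\geq0$. Let $y\in Y(k)$, and let $H$ be ample on $Y$.
Assume that the geometric generic fibre is normal of dimension $n$, and let $L$ be a nef and $f$-ample Cartier divisor with $L^{n+1}\cdot f^*H^{d-1}=0$. Then
\[
(K_{X/Y}+\Delta)\cdot L^n\cdot f^*H^{d-1}\geq0 .
\]
If equality holds, then $f$ is an $(X_y,\Delta_y)$-bundle associated to a torsor under a linear algebraic quotient $G$ of $\pi_1^S(Y,y)$, and hence to $\widetilde Y^S$.
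\end{thm}

Equality is in fact equivalent to the numerical flatness of the direct images. We assume neither that $f$ is flat nor that $K_X+\Delta$ is $\bbQ$-Cartier.

The idea is the following. For arbitrary normal fibres, the semi-positivity method of Patakfalvi \cite{Pat14} only controls the Frobenius-stable part of $f_*\calO_X(K_{X/Y}+mL)$, in the sense of Schwede \cite{Sch14}. Over a curve, the two equations make this part numerically flat. By normality, $f_*\calO_X(aL)$ can be recovered as a sheaf of homomorphisms between two such parts, so it is numerically flat too.

\subsection{Fibrations with klt fibres}
We write $A_{W,\Theta}(E)$ for the log discrepancy of a prime divisor $E$ over a pair $(W,\Theta)$.

\begin{defn}\label{defn: uniformly klt}
Let $(W,\Theta)$ be a projective pair over an algebraically closed field with $K_W+\Theta$ $\bbQ$-Cartier, and let $\mathfrak a$ be the ideal of $\Sing W\cup\Supp\Theta$. The pair is \textbf{uniformly klt} if $(W,\Theta,\mathfrak a^\varepsilon)$ is log canonical for some $\varepsilon>0$, that is, if $A_{W,\Theta}(E)\geq\varepsilon\ord_E(\mathfrak a)$ for all prime divisors $E$ over $W$.
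\end{defn}

\begin{thm}[cf. Theorem \ref{thm: klt in text}]\label{thm: klt}
Let $f:(X,\Delta)\to Y$ be a fibration from a projective pair to a smooth projective variety over a perfect field $k$ of characteristic $p>0$, and let $y\in Y(k)$. Assume that $-K_{X/Y}-\Delta$ is nef and that $(X_{\overline\eta},\Delta_{\overline\eta})$ is uniformly klt. The latter holds if this fibre is
\begin{enumerate}
\item strongly $F$-regular, or
\item klt and admits a log resolution, for instance klt of dimension at most three.
\end{enumerate}
Then $f$ is an $(X_y,\Delta_y)$-bundle associated to a torsor under a linear algebraic quotient $G$ of $\pi_1^S(Y,y)$, and hence to $\widetilde Y^S$.
\end{thm}

Case (1) removes the Cohen--Macaulay, $\bbQ$-Cartier and index assumptions from Theorem \ref{thm: Zhang}: only $K_X+\Delta$ has to be $\bbQ$-Cartier. Case (2) includes fibres which are not even $F$-pure, such as surfaces with the rational double point $z^2+x^3+y^5=0$ for $p\leq 5$.
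We do not prove that every klt pair of dimension at least four is uniformly klt. This is the only respect in which Question \ref{que: main}(1) is left open.

The theorem fails for log canonical fibres. On the Hirzebruch surface $\mathbb F_1\to\bbP^1$, the sum $\Delta$ of two disjoint sections satisfies $K_{X/Y}+\Delta\sim0$, while $\pi_1^S(\bbP^1)$ is trivial. See \cite{BFPT24} for examples that are not even isotrivial. The same surface, with $L=-K_{X/Y}$, shows that nefness is needed in Theorem \ref{thm: criterion}.

As in \cite{PZ26}, the main point is that over a curve a polarization with $L^{n+1}=0$ is nef. The known proof uses the surjectivity of the Frobenius trace, which we do not have. Instead, we show in Section \ref{section: klt} that if $L$ is not nef, then the Harder--Narasimhan filtration of the section ring gives a non-trivial real valuation on the geometric generic fibre along which the trace is well bounded. The bound says that the log discrepancy of this valuation, in the sense of Canton \cite{Can17}, is at most zero. We then approximate the valuation by divisors, without resolution of singularities.

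\subsection{Finiteness in the semi-ample case}
In Section \ref{section: finite} we settle Question \ref{que: main}(2).

\begin{thm}[cf. Theorem \ref{thm: finite in text}]\label{thm: finite}
In Theorem \ref{thm: klt}, assume that $-K_{X/Y}-\Delta$ is numerically equivalent to a semi-ample $\bbQ$-divisor. Then $G$ can be taken finite. In particular, there is a finite cover $Y'\to Y$, composed of an \'etale cover and a power of Frobenius, such that $(X,\Delta)\times_YY'\cong(X_y,\Delta_y)\times_kY'$ over $Y'$.
\end{thm}

For an abelian base and under $F$-regularity assumptions, results of this kind are in \cite{PZ26,Eji23,Zha26,FZ26}.

\subsection*{Notations and conventions}
A pair $(X,\Delta)$ consists of a normal variety and an effective $\bbQ$-divisor. A divisor called nef or semi-ample is understood to be $\bbQ$-Cartier. A fibration is a morphism with $f_*\calO_X=\calO_Y$. We assume $n,d\geq1$, the other cases being trivial. Pullbacks of Cartier divisors are often denoted by the same letter. The absolute Frobenius is $F$, and $q$ always stands for $p^e$ with $e\geq1$.

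\section{Preliminaries}

\subsection{Numerically flat bundles and associated bundles}
\begin{set}\label{set: general}
The field $k$ is perfect, $Y$ is a smooth projective geometrically connected variety of dimension $d$, and $H$ is twice a very ample divisor on $Y$. The variety $X$ is normal and projective, and $f:X\to Y$ is a fibration whose geometric generic fibre is normal of dimension $n$.
\end{set}

A vector bundle $\calE$ on $Y$ is \textbf{anti-nef} if $\calE^\vee$ is nef, and \textbf{numerically flat} if it is both nef and anti-nef. We use the following results of Langer \cite{Lan11}. A nef or anti-nef bundle with $c_1(\calE)\cdot H^{d-1}=0$ is numerically flat. A numerically flat bundle has numerically trivial Chern classes, so
\begin{equation}\label{eq: chi}
\chi(Y,\calE(tH))=\rk\calE\cdot\chi(Y,\calO_Y(tH)).
\end{equation}
Given $y\in Y(k)$, numerically flat bundles form a neutral Tannakian category with group $\pi_1^S(Y,y)$ and universal torsor $\widetilde Y^S$.

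The next lemma is in the spirit of \cite[Lemma 1.20]{DPS94}.

\begin{lem}\label{lem: subsheaf}
Let $k$ be algebraically closed, let $\calE$ be numerically flat, and let $\calF\subset\calE$ be a saturated subsheaf with $c_1(\calF)\cdot H^{d-1}\geq0$. Then $\calF$ is a numerically flat subbundle.
\end{lem}
\begin{proof}
Let $r=\rk\calF$. The line bundle $(\det\calF)^\vee$ is generically a quotient of the nef bundle $\bigwedge^r\calE^\vee$, so it is pseudo-effective. Its degree is at most zero, so it is numerically trivial. A non-zero section of a numerically flat bundle vanishes nowhere, as one sees by restricting to curves. Hence $\det\calF\to\bigwedge^r\calE$ vanishes nowhere and defines a section of the Grassmann bundle. The corresponding subbundle agrees generically with $\calF$, so it equals $\calF$. It is anti-nef of degree zero.
\end{proof}

The following is Zhang's criterion. We recall the argument, since we use it for arbitrary subschemes.

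\begin{prop}[{\cite[Theorem 1.5]{Zha26}}]\label{prop: Tannaka}
Let $y\in Y(k)$, and let $L$ be an $f$-ample Cartier divisor such that $\calR=\bigoplus_{m\geq0}f_*\calO_X(mL)$ is generated in degree one and has numerically flat graded pieces. Let $G$ be the image of $\pi_1^S(Y,y)$ in $\mathrm{GL}(\calR_1|_y)$, and let $P$ be the induced $G$-torsor. Then $X\cong P\times^GX_y$.

A closed subscheme $D\subset X$ is of the form $P\times^GD_y$, with $D_y$ stable under $G$, if and only if $f_*(\mathcal I_D(mL))$ is numerically flat for all $m\geq0$.
\end{prop}
\begin{proof}
The functor $V\mapsto P\times^GV$ is a tensor equivalence from the representations of $G$ to the full subcategory of numerically flat subquotients of tensor constructions on $\calR_1$. Its inverse is the fibre at $y$. Each $\calR_m$ is a quotient of $\Sym^m\calR_1$, so $\calR\cong P\times^G\calR|_y$ as graded algebras. Moreover, graded ideals with numerically flat pieces correspond to $G$-stable graded ideals. Now take $\Proj$. Conversely, if $D=P\times^GD_y$, then $f_*(\mathcal I_D(mL))=P\times^GH^0(X_y,\mathcal I_{D_y}(mL))$ by flat base change.
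\end{proof}

In this situation $f$ is flat, and every geometric fibre is a base change of $X_y$. In particular, all geometric fibres are normal.

\subsection{Slopes of sections}
\begin{set}\label{set: curve}
The field $k$ is algebraically closed, $C$ is a smooth projective curve, $o\in C(k)$, and $\Omega$ is an algebraic closure of $k(C)$. A \textbf{cover} is a finite morphism $\pi:C'\to C$ from a smooth projective curve, together with an embedding $k(C')\subset\Omega$ over $k(C)$.
\end{set}

We record the Harder--Narasimhan filtration as a function on the generic fibre, as in the work of Chen \cite{Che10}. Write $\calF\langle t\rangle$ for the twist of a bundle by a $\bbQ$-divisor of degree $t$.

\begin{defn}
Let $\calE$ be a vector bundle on $C$, and let $s\in\calE_\Omega$. The \textbf{slope} $\lambda(s)$ is the supremum of all $t\in\bbQ$ for which there are a cover $\pi$ and a subsheaf $\calF\subset\pi^*\calE$ such that $s\in\calF_\Omega$ and $\calF\langle-t\deg\pi\rangle$ is nef. We put $\lambda(0)=\infty$.
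\end{defn}

Nefness is preserved by pullbacks, quotients, direct sums and tensor products, and can be tested on line bundle quotients over covers. This gives the following properties.
\begin{enumerate}
\item[(S1)] $\lambda(\alpha s+\alpha's')\geq\min\{\lambda(s),\lambda(s')\}$ for $\alpha,\alpha'\in\Omega$, and $\lambda(s)\geq0$ for $s\in H^0(C,\calE)$.
\item[(S2)] Morphisms of bundles do not decrease $\lambda$, and $\lambda(s\otimes s')\geq\lambda(s)+\lambda(s')$.
\item[(S3)] If $\lambda(s)\leq0$ for all $s\neq0$, then $\calE$ is anti-nef.
\item[(S4)] If $p>0$, the element $s\otimes1$ of $(F^{e*}\calE)_\Omega=\calE_\Omega\otimes_{\Omega,F^e}\Omega$ has slope $q\lambda(s)$.
\end{enumerate}
If $f:X\to C$ is a surjective morphism from a normal projective variety and $D$ is a Weil divisor on $X$, we apply this to $H^0(X_\Omega,D)=(f_*\calO_X(D))_\Omega$. By (S2), slopes are superadditive under multiplication of sections.

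\begin{lem}\label{lem: upper bound}
Assume that $X_\Omega$ is reduced of dimension $n\geq0$, and let $L$ be nef and $f$-ample. Then every non-zero $s\in H^0(X_\Omega,D)$ satisfies
\[
\lambda(s)\,(X_o\cdot L^n)\leq D\cdot L^n .
\]
In particular, $f_*\calO_X(D)$ is anti-nef if $D\cdot L^n=0$.
\end{lem}
\begin{proof}
Let $\pi:C'\to C$, $\calF$ and $t$ be as in the definition of $\lambda(s)$. Since $X_\Omega$ is reduced, $X\times_CC'$ has a component on which $\calF$ does not vanish identically. Let $Z$ be its normalization, with the finite map $\nu:Z\to X$. Then the pullback of $\calF$ maps non-trivially to $\calO_Z(\nu^*D)$. For rational $t'<t$, the bundle $(\Sym^j\calF)(-jt'\pi^*o)$ is globally generated for a suitable $j>0$. So $\nu^*(D-t'X_o)$ is $\bbQ$-linearly equivalent to an effective divisor. Intersect it with $L^n$.
\end{proof}

\subsection{The Frobenius trace}\label{subsection: trace}
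Let $W$ be a normal variety over an algebraically closed field $\Omega$ of characteristic $p>0$. Fix a non-zero rational top form $\omega$ and put $K_W=\operatorname{div}\omega$. Define $T:\Omega(W)\to\Omega(W)$ by letting $T(h)\omega$ be the image of $h\omega$ under the Cartier operator. Then $T$ is additive and $T(g^ph)=gT(h)$, and every map with these two properties is of the form $h\mapsto T(gh)$.

For a Weil divisor $M$, the map $T^e$ sends $F^e_*\calO_W(K_W+qM)$ to $\calO_W(K_W+M)$, surjectively on the smooth locus. If $u$ generates $\calO_W((1-p)K_W)$ at a smooth point $\xi$, then $h\mapsto T(uh)$ generates $\mathrm{Hom}(F_*\calO_{W,\xi},\calO_{W,\xi})$ over $F_*\calO_{W,\xi}$.

Now let $f:X\to C$ be as in Settings \ref{set: general} and \ref{set: curve}, with $p>0$, and put $W=X_\Omega$. We choose $\omega$ defined over $k(C)$ and let $K=K_{X/C}$ be its divisor on $X$, so that $K|_W=K_W$. For a Cartier divisor $M$ on $X$, put as in \cite{Sch14}
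\[
S^0(M)=\bigcap_eT^eH^0(W,K+qM)\subset H^0(W,K+M).
\]
The subspaces in this intersection decrease, so they equal $S^0(M)$ for $e\gg0$.

\begin{lem}\label{lem: trace}
\begin{enumerate}
\item For every Weil divisor $M$ on $X$ there is a morphism
\[
\tau_e:f_*\calO_X(K+qM)\to F^{e*}f_*\calO_X(K+M)
\]
which is $s\mapsto T^e(s)\otimes1$ over $\Omega$. In particular, $\lambda(T^es)\geq\lambda(s)/q$.
\item If $M$ is Cartier and $M|_W$ is $n+1$ times a very ample divisor, then $S^0(M)$ generates $\calO_W(K+M)$ on the smooth locus of $W$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $U$ be the regular locus of $X$, and let $U'=U\times_{C,F^e}C$. Since $U\to C$ is flat and Gorenstein, $\omega_{U'/C}$ is the pullback of $\omega_{U/C}$. Twist the trace $F^e_{U/C*}\omega_{U/C}\to\omega_{U'/C}$ of the relative Frobenius by the pullback of $\calO_U(M)$, and push it forward to $C$. By flat base change, and since $X\setminus U$ has codimension at least two, this gives $\tau_e$. The inequality follows from (S2) and (S4).

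(2) By Serre vanishing, $F^e_*\calO_W(K+qM)$ is $0$-regular with respect to the very ample divisor for $e\gg0$. So it is globally generated.
\end{proof}

\subsection{Uniformly klt pairs}
\begin{lem}\label{lem: uniformly klt}
Let $(W,\Theta)$ be as in Definition \ref{defn: uniformly klt}.
\begin{enumerate}
\item If it is uniformly klt, then it is klt.
\item If it is strongly $F$-regular, or klt with a log resolution, then it is uniformly klt.
\item Being uniformly klt is unaffected by extensions of algebraically closed fields.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\ord_E(\mathfrak a)=0$, the centre of $E$ is a smooth point outside $\Supp\Theta$.

(2) In the first case, let $\Gamma$ be an effective Cartier divisor containing $V(\mathfrak a)$. For small $\varepsilon>0$ the pair $(W,\Theta+\varepsilon\Gamma)$ is strongly $F$-regular \cite[Corollary 6.1]{SS10}, hence klt \cite[Theorem 3.3]{HW02}. In the second case, let $\Sigma$ be the reduced simple normal crossing divisor on the resolution $W'$ formed by the exceptional locus and the strict transform of $\Theta$. Then $A_{W,\Theta}(E)\geq\varepsilon\ord_E(\Sigma)$ for a fixed $\varepsilon>0$, and $\mathfrak a\calO_{W'}$ contains a power of the ideal of $\Sigma$.

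(3) A divisor over $W$ can be base changed. Conversely, a divisor over the extended variety can be spread out and specialized at a general closed point. Both operations preserve the log discrepancy and the order of $\mathfrak a$.
\end{proof}

Log resolutions exist in dimension at most three by \cite{CP}.

\section{A numerical criterion for associated bundles}\label{section: criterion}
We work in Settings \ref{set: general}. Except in Theorem \ref{thm: criterion in text}, $k$ is algebraically closed.

\subsection{Fibrations over a curve}
Let $Y=C$, $W=X_\Omega$ and $K=K_{X/C}$, and let $L$ be a nef and $f$-ample Cartier divisor.

\begin{lem}\label{lem: nef part}
There are subspaces $M_m\subset H^0(W,K+mL)$, for $m\geq1$, such that
\begin{enumerate}
\item $H^0(W,aL)\cdot M_m\subset M_{m+a}$ for all $a\geq0$,
\item for some $m$, the space $M_m$ generates $\calO_W(K+mL)$ on the smooth locus of $W$,
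\item each $M_m$ is the fibre over $\Omega$ of a nef subsheaf of $\pi^*f_*\calO_X(K+mL)$, where the cover $\pi$ is the identity if $p=0$, and a power of Frobenius if $p>0$.
\end{enumerate}
\end{lem}
\begin{proof}
If $p=0$, take a resolution $\widetilde X\to X$, and let $M_m$ be given by the direct image of $\omega_{\widetilde X/C}(mL)$. Then (1) and (2) are clear. Property (3) is the semi-positivity theorem for the direct image of $\omega_{\widetilde X/C}$ twisted by a nef and relatively big line bundle, see \cite{Hor10}.

If $p>0$, put $M_m=S^0(mL)$. Property (1) follows from $sT^e(h)=T^e(s^qh)$, and (2) from Lemma \ref{lem: trace}. For (3), choose $e_0$ such that the images defining $M_m$ are constant for $e\geq e_0$. Let $\calM\subset F^{e_0*}f_*\calO_X(K+mL)$ be the saturation of the image of $\tau_{e_0}$. For $e\geq e_0$, we get a generically surjective map
\[
\tau_e:f_*\calO_X(K+qmL)\to F^{(e-e_0)*}\calM .
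\]
Since $L+X_o$ is ample and $L$ is nef, Fujita vanishing \cite{Kee03} gives an integer $b$ with $H^1(X,K+jL+bX_o-X_c)=0$ for all $j\gg0$ and all $c\in C(k)$. So $f_*\calO_X(K+jL)\otimes\calO_C(bo)$ is globally generated for $j\gg0$. Hence $F^{(e-e_0)*}\calM\otimes\calO_C(bo)$ is nef for all $e\gg0$, and $\calM$ is nef.
\end{proof}

\begin{prop}\label{prop: curve}
Assume that $L^{n+1}=0$. Then $K\cdot L^n\geq0$. If equality holds, then $f_*\calO_X(aL)$ is numerically flat for all $a\geq0$.
\end{prop}
\begin{proof}
Take $m$ as in Lemma \ref{lem: nef part}(2). The elements of $M_m\neq0$ have non-negative slope, so $K\cdot L^n=(K+mL)\cdot L^n\geq0$ by Lemma \ref{lem: upper bound}.

Assume that equality holds. If $p>0$, let $C'\to C$ be a power of Frobenius. The scheme $X'=X\times_CC'$ is integral, $S_2$, and Gorenstein in codimension one. On its normalization $Z$, the pullback of $K$ is $K_{Z/C'}+B$, where the conductor $B$ is effective and vertical. The inequality for $Z$ gives $B\cdot L^n\leq0$. So $B=0$, and $X'$ is normal. Direct images commute with this flat base change, and numerical flatness descends along it.

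We may therefore fix $a$ and assume that $M_m$ and $M_{m+a}$ come from nef subsheaves
\[
\calM\subset f_*\calO_X(K+mL),\qquad\calM'\subset f_*\calO_X(K+(m+a)L).
\]
By Lemma \ref{lem: upper bound}, all the bundles $f_*\calO_X(iK+jL)$ are anti-nef. Comparing degrees, we see that a nef subsheaf of an anti-nef bundle is saturated and numerically flat. This applies to $\calM$ and $\calM'$.

We claim that $\calM$ generates $\calO_X(K+mL)$ at the generic point of every prime divisor $V\subset X$. If $V$ is horizontal, this follows from the choice of $m$, as $W$ is normal. If $V$ is vertical and the claim fails, then $\calM\subset f_*\calO_X(K+mL-V)$. Lemma \ref{lem: upper bound} then gives $V\cdot L^n\leq0$, which is false.

Now consider
\[
0\to f_*\calO_X(aL)\to\sHom(\calM,\calM')\xrightarrow{\ \delta\ }\sHom\bigl(\calM\otimes\calM,f_*\calO_X(2K+(2m+a)L)\bigr),
\]
where $\delta(\varphi)(s\otimes s')=\varphi(s)s'-s\varphi(s')$. The first map is multiplication, and it is well defined because $\calM'$ is saturated. A local section of $\ker\delta$ is multiplication by a rational function $h$ on $X$. By the claim, $h$ is a section of $\calO_X(aL)$ in codimension one, hence everywhere. So the sequence is exact.

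The source of $\delta$ is numerically flat and its target is anti-nef. Thus the image of $\delta$ has degree zero, and the kernel is anti-nef of degree zero.
\end{proof}

\subsection{Bases of higher dimension}
\begin{set}\label{set: slice}
Let $d\geq2$ and $y\in Y(k)$. Let $H_0$ be a general member of $|H|$, and let $H_1$ be a general member through $y$. Both are smooth and irreducible, and meet the open set over which $f$ is flat with geometrically normal fibres. Put $X_i=f^{-1}(H_i)$. If $X_i$ is integral, let $Z_i$ be its normalization. Then $f_i:Z_i\to H_i$ satisfies Settings \ref{set: general}.
\end{set}

The next lemma compares Hilbert polynomials, as in Koll\'ar's theorem on simultaneous normalization \cite{Kol11}.

\begin{lem}\label{lem: slice}
Let $L$ be an $f$-ample Cartier divisor. Assume that $X_0$ and $X_1$ are integral, that $X_0$ is regular in codimension one, and that $f_{i*}\calO_{Z_i}(mL)$ is numerically flat for $i=0,1$ and all sufficiently divisible $m$. Then $X_1=Z_1$, the fibre $X_y$ is normal, and $f$ is flat along $X_y$.
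\end{lem}
\begin{proof}
The general divisor $X_0$ contains no component of the closed sets $\{x\in X:\dim\calO_{X,x}-\operatorname{depth}\calO_{X,x}\geq j\}$. So it inherits the property $S_2$ from $X$, and $X_0=Z_0$. For $m$ large and divisible and all $t$, we have
\[
\chi(Z_1,mL+tH)=\chi(Z_0,mL+tH)=\chi(X_0,mL+tH)=\chi(X_1,mL+tH),
\]
by \eqref{eq: chi} and because $X_0\sim X_1$. Thus $\calO_{Z_1}/\calO_{X_1}$ has zero Hilbert polynomial, and $X_1=Z_1$. By Proposition \ref{prop: Tannaka}, $X_1\to H_1$ is flat with normal fibres. A local equation of $H_1$ is a non-zero divisor on $X$, so $f$ is flat along $X_y$ by the local criterion.
\end{proof}

For a normal projective variety $V$ of dimension $\nu$ and Cartier divisors $M$, Riemann--Roch \cite[Section 18.3]{Ful98} gives
\begin{equation}\label{eq: RR}
\chi(V,M)=\frac{M^\nu}{\nu!}-\frac{K_V\cdot M^{\nu-1}}{2(\nu-1)!}+(\text{terms of degree at most $\nu-2$ in $M$}).
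\end{equation}

\begin{prop}\label{prop: higher}
Let $L$ be a nef and $f$-ample Cartier divisor with $L^{n+1}\cdot H^{d-1}=0$. Then $K_{X/Y}\cdot L^n\cdot H^{d-1}\geq0$. If equality holds, then $f_*\calO_X(mL)$ is numerically flat for $m\gg0$.
\end{prop}
\begin{proof}
We use induction on $d$. The case $d=1$ is Proposition \ref{prop: curve}, so let $d\geq2$.

Put $s_i=L^{n+i}\cdot H^{d-i}$. The Khovanskii--Teissier inequalities give $s_is_0^{i-1}\leq s_1^i$ for $i\geq1$. As $s_0>0$ and $s_1=0$, we get $L^{n+1}\cdot(L+H)^{d-1}=0$. The divisor $L+H$ is ample, so every subvariety of dimension $n+1$ is a component of a complete intersection of multiples of it. Hence
\begin{equation}\label{eq: null}
L^{n+1}\cdot V=0\quad\text{for every subvariety $V\subset X$ of dimension $n+1$.}
\end{equation}
In particular, all fibres of $f$ have dimension $n$.

Fix $y\in Y(k)$ and use Settings \ref{set: slice}. Every component of $X_i$ dominates $H_i$, and $X_i$ is $S_1$, so $X_i$ is integral. Let $B_i$ be the cycle of codimension one on $X_i$ defined by the sheaf $\calO_{Z_i}/\calO_{X_i}$. Apply \eqref{eq: RR} to
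\[
\chi(Z_i,M)-\chi\bigl((\calO_{Z_i}/\calO_{X_i})(M)\bigr)=\chi(X,M)-\chi(X,M-H),\qquad M=mL+tH,
\]
and compare the coefficients of $m^nt^{d-2}$. With adjunction on $H_i$, this yields
\begin{equation}\label{eq: adjunction}
K_{X/Y}\cdot L^n\cdot H^{d-1}=K_{Z_i/H_i}\cdot L^n\cdot H^{d-2}+2B_i\cdot L^n\cdot H^{d-2}.
\end{equation}
A component of $B_i$ does not dominate $H_i$. So it maps onto a subvariety of dimension $d-2$ with fibres of dimension $n$, and contributes positively to \eqref{eq: adjunction}. The inequality now follows by induction.

Assume that equality holds. Then $B_i=0$, and equality holds for $Z_i\to H_i$. By induction and Lemma \ref{lem: slice}, applied to every $y$, the morphism $f$ is flat with geometrically normal fibres. For $m\gg0$, the sheaf $\calE=f_*\calO_X(mL)$ is thus locally free and commutes with base change. For a smooth projective curve $C\to Y$, the variety $X\times_YC$ is normal, so $\calE|_C$ is anti-nef by \eqref{eq: null} and Lemma \ref{lem: upper bound}. Hence $\calE$ is anti-nef. It has degree zero because $\calE|_{H_1}$ is numerically flat.
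\end{proof}

\subsection{The boundary}
\begin{prop}\label{prop: boundary}
Let $L$ be as in Proposition \ref{prop: Tannaka}, and let $D$ be an effective Weil divisor on $X$ with $D\cdot L^n\cdot H^{d-1}=0$. Then $f_*\calO_X(mL-D)$ is numerically flat for all $m\geq0$.
\end{prop}
\begin{proof}
Here $L$ is nef and $f$ is flat. So every component of $D$ has intersection number zero with $L^n\cdot H^{d-1}$, and therefore dominates $Y$.

Assume first that $D$ is prime and that its generic fibre over $Y$ is geometrically reduced. The subsheaf $\calF=f_*\calO_X(mL-D)$ of $\calR_m$ is saturated, since $\calQ=\calR_m/\calF$ embeds in $f_*\calO_D(mL)$. Let $C$ be a general complete intersection of $d-1$ members of $|H|$, and let $V_j$ be the normalizations of the components of $D\times_YC$ that dominate $C$. Their generic fibres are geometrically reduced, and $L^n\cdot V_j=0$. By generic base change, the vector bundle $\calQ|_C$ embeds in the sum of the direct images of the $\calO_{V_j}(mL)$. This sum is anti-nef by Lemma \ref{lem: upper bound}. Hence $c_1(\calF)\cdot H^{d-1}\geq0$, and Lemma \ref{lem: subsheaf} applies.

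In general, write $D=\sum a_jD_j$. If $p>0$, we may pull back by a power of the Frobenius of $Y$. This map is finite and flat, and $X$ stays normal because the fibres of $f$ are geometrically normal. So we may assume that every $D_j$ has geometrically reduced generic fibre. By the first case and Proposition \ref{prop: Tannaka}, each ideal $\calO_X(-D_j)$ comes from a $G$-stable ideal on $X_y$. Products of ideals and double duals commute with pullback along the flat maps $X\leftarrow P\times X_y\to X_y$. So $\calO_X(-D)$ also comes from a $G$-stable ideal, and we conclude by Proposition \ref{prop: Tannaka}.
\end{proof}

\begin{thm}\label{thm: criterion in text}
In Settings \ref{set: general}, let $\Delta$ be an effective $\bbQ$-divisor on $X$, and let $L$ be a nef and $f$-ample Cartier divisor with $L^{n+1}\cdot H^{d-1}=0$. Then $(K_{X/Y}+\Delta)\cdot L^n\cdot H^{d-1}\geq0$, and the following are equivalent:
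\begin{enumerate}
\item $(K_{X/Y}+\Delta)\cdot L^n\cdot H^{d-1}=0$,
\item $f_*\calO_X(mL)$ and $f_*\calO_X(mL-D)$ are numerically flat for all sufficiently divisible $m$ and all components $D$ of $\Delta$.
\end{enumerate}
If they hold and $y\in Y(k)$, then $f$ is an $(X_y,\Delta_y)$-bundle associated to the $G$-torsor $P$ that Proposition \ref{prop: Tannaka} attaches to a multiple of $L$.
\end{thm}
\begin{proof}
The last assertion follows from (2) and Proposition \ref{prop: Tannaka}. For the others we may assume that $k$ is algebraically closed. Since $\Delta\cdot L^n\cdot H^{d-1}\geq0$, the inequality follows from Proposition \ref{prop: higher}. If (1) holds, then $K_{X/Y}$ and every $D$ have intersection number zero with $L^n\cdot H^{d-1}$, so (2) follows from Propositions \ref{prop: higher} and \ref{prop: boundary}.

If (2) holds, then \eqref{eq: chi} gives the identity of polynomials
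\[
\chi(V,mL+tH)=\chi(V_\eta,mL)\,\chi(Y,tH)\qquad\text{for $V=X$ and $V=D$,}
\]
where $\eta$ is the generic point of $Y$. Compare the coefficients of $m^nt^{d-1}$. For $V=X$ we get $K_{X/Y}\cdot L^n\cdot H^{d-1}=0$ from \eqref{eq: RR}. For $V=D$ we get $D\cdot L^n\cdot H^{d-1}=0$.
\end{proof}

\section{Fibrations with klt fibres}\label{section: klt}
Throughout this section $p>0$.

\subsection{From real valuations to divisors}
By an observation of Cascini, Musta\c t\u a and Schwede, the log discrepancy of a divisor can be read off from the norm of the Frobenius trace along it. Canton \cite{Can17} used this to define log discrepancies of arbitrary valuations. The hypothesis \eqref{eq: bad valuation} below is modelled on his definition. The proof combines Anderson's degree estimate \cite{And00} with the pigeonhole argument behind Skoda's theorem for test ideals \cite{HT04}.

\begin{prop}\label{prop: valuation}
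Let $(W,\Theta)$ be a projective pair of dimension $n$ over an algebraically closed field $\Omega$, and let $\omega$, $K_W$ and $T$ be as in Section \ref{subsection: trace}. Assume that $r(K_W+\Theta)$ is Cartier. Let $v$ be a non-trivial real valuation of $\calK=\Omega(W)$ over $\Omega$, with centre $x\in W$. Let $\rho$ be an equation of $r(K_W+\Theta)$ at $x$, and put $a=v(\rho)/r$. Assume that there is a constant $\gamma$ such that
\begin{equation}\label{eq: bad valuation}
v(T^eh)\geq\frac{v(h)-\gamma}{q}-a\qquad\text{for all $h\in\calK$ and $e\geq1$.}
\end{equation}
Then $(W,\Theta)$ is not uniformly klt.
\end{prop}
\begin{proof}
Suppose that it is. Then there are an affine neighbourhood $U$ of $x$ on which $\rho$ is an equation of $r(K_W+\Theta)$, a non-zero ideal $\mathfrak b\subset\calO(U)$ vanishing at $x$, and $\varepsilon>0$, such that
\begin{equation}\label{eq: lct}
A_{W,\Theta}(E)\geq\varepsilon\ord_E(\mathfrak b)\quad\text{for all prime divisors $E$ over $U$.}
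\end{equation}
Indeed, take $\mathfrak b=\mathfrak a$ if $x\in V(\mathfrak a)$, and otherwise take the ideal of a smooth divisor through $x$. Note that $v(\mathfrak b)>0$. Fix $0<\delta<v(\mathfrak b)$.

\emph{Step 1: an almost orthogonal basis.}
We claim that there are $b_i,b_i^*\in\calK$, for $1\leq i\leq p^n$, such that the maps $\phi_i(h)=T(b_i^*h)$ satisfy
\begin{equation}\label{eq: basis}
h=\sum_ib_i\phi_i(h)^p,\qquad v(b_i\phi_i(h)^p)\geq v(h)-\delta\qquad\text{for all $h\in\calK$.}
\end{equation}
Let $V\subset\calK$ be a non-zero $\calK^p$-subspace, and choose a map $\phi(h)=T(gh)$ that is non-zero on $V$. By \eqref{eq: bad valuation}, $pv(\phi(h))-v(h)$ is bounded below on $V\setminus\{0\}$. Choose $b\in V$ with $\phi(b)=1$ which attains the infimum up to $\delta/p^n$. For $h\in V$, both $b\phi(h)^p$ and $h-b\phi(h)^p\in\ker\phi$ then have value at least $v(h)-\delta/p^n$. Starting from $V=\calK$ and passing to the kernel $p^n$ times, we obtain a basis $(b_i)$ with the required estimate. Its coordinate maps have the stated form by Section \ref{subsection: trace}.

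\emph{Step 2: passing from small to large degree.}
Choose a smooth finitely generated $\Omega$-algebra $R\subset\calK$ which contains $\calO(U)$, $\rho$ and all $b_i,b_i^*$, and such that $\omega$ generates the top forms on $\Spec R$. Then $T$ and the $\phi_i$ preserve $R$. Fix generators of $R$, and let $R_{\leq s}$ be the span of their monomials of degree at most $s$. Writing each monomial as a $p$-th power times a monomial with exponents less than $p$, we find $c\geq1$ such that $T$ and the $\phi_i$ map $R_{\leq s}$ into $R_{\leq s/p+c}$ for all $s$. Hence $T^e(R_{\leq s})\subset R_{\leq s/q+2c}$.

Fix $s\geq4c$ such that $R_{\leq s}$ contains $\rho$, the $b_i$, and generators of $\calO(U)$ and of $\mathfrak b$. We claim that there is a constant $\kappa$, depending only on $n$ and $p$, such that every real valuation $v'$ of $\calK$ satisfies
\begin{equation}\label{eq: propagate}
v'\geq v-\delta\text{ on }R_{\leq s}\quad\Longrightarrow\quad v'\geq v-\kappa\delta\text{ on }R_{\leq(n+1)s}.
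\end{equation}
Indeed, assume the left hand side, and assume that $v'\geq v-\delta'$ on $R_{\leq s'}$ for some $s'\geq s$. The $\phi_i$ map $R_{\leq3s'/2}$ into $R_{\leq s'}$, so \eqref{eq: basis} gives $v'\geq v-2\delta-p\delta'$ on $R_{\leq3s'/2}$. Repeating this $2n$ times proves the claim.

\emph{Step 3: a divisor over $W\times\mathbb A^1$.}
Extend $v$ to $\calK(t)$ by $v(\sum h_jt^j)=\min_j(v(h_j)+j\delta)$. Let $B\subset R[t,t^{-1}]$ be the $\Omega$-algebra generated by $t$ and by all $ht^{-j}$ with $h\in R_{\leq s}$ and $j\delta\leq v(h)$. Using a basis of $R_{\leq s}$ adapted to the filtration by $v$, we see that finitely many of these generators suffice. The fraction field of $B$ is $\calK(t)$. As $v\geq0$ on $B$ and $v(t)>0$, the ring $B/tB$ is non-zero, and it has dimension $n$.

Let $\widetilde B$ be the normalization of $B$, and let $E$ be a component of $\{t=0\}$ in $\Spec\widetilde B$. Put $v'=\beta\ord_E$, with $\beta$ chosen so that $v'(t)=\delta$. Then $0<\beta\leq\delta$, and $v'(h)\geq\delta\lfloor v(h)/\delta\rfloor$ for non-zero $h\in R_{\leq s}$. So \eqref{eq: propagate} applies to $v'$, and $v'\geq0$ on $\calO(U)$.

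\emph{Step 4: the discrepancy of this divisor.}
The trace attached to $\widetilde\omega=\omega\wedge dt/t$ is given by $\widetilde T^e(\sum h_jt^j)=\sum_{q\mid j}T^e(h_j)t^{j/q}$. We claim that for $e\gg0$,
\begin{equation}\label{eq: trace of B}
v'(\widetilde T^eg)\geq-a-(\kappa+1)\delta\qquad\text{for all $g\in B$.}
\end{equation}
By Noether normalization, there are linear combinations $z_1,\dots,z_n$ of the generators of $B$, and elements $m_1,\dots,m_l\in B$, such that the $m_i$ generate $B/tB$ as a module over $\Omega[z_1,\dots,z_n]$.

First let $g=m_iz^\alpha t^j$ with $j\geq0$ and all exponents $\alpha_1,\dots,\alpha_n$ less than $q$. Its coefficients as a Laurent polynomial in $t$ have degree at most $nqs+O(1)$. For $e\gg0$, the coefficients of $\widetilde T^eg$ thus lie in $R_{\leq(n+1)s}$, and every term of $\widetilde T^eg$ has $v$-value at least $-a-\delta$ by \eqref{eq: bad valuation}. So \eqref{eq: propagate} gives \eqref{eq: trace of B} for $g$. Since $\widetilde T^e(h^qg)=h\widetilde T^e(g)$ and $v'\geq0$ on $B$, the inequality holds on $B_0=\sum_im_i\Omega[z,t]$. Finally, $B=B_0+t^{qj}B$ for every $j$, and $v'$ is bounded below on the finite $B$-module $\widetilde T^e(B)$. Taking $j$ large proves \eqref{eq: trace of B}.

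Choose $g_0\neq0$ with $g_0\widetilde B\subset B$, and let $\calO_E$ be the local ring of $\widetilde B$ at $E$. Clearing denominators by $q$-th powers of units of $\calO_E$, we see that \eqref{eq: trace of B} holds on $g_0\calO_E$. Put $\mu=\ord_E\widetilde\omega$. The map $\widetilde T^e$ sends $\{\ord_E\geq q-\mu\}$ onto $\{\ord_E\geq1-\mu\}$, and the former set lies in $g_0\calO_E$ for $e\gg0$. Hence $\beta(1-\mu)\geq-a-(\kappa+1)\delta$, and
\begin{equation}\label{eq: discrepancy}
\beta(1+\ord_E\widetilde\omega)\leq a+(\kappa+3)\delta .
\end{equation}

\emph{Step 5: restriction to $W$.}
We have $v'(\mathfrak b)\geq v(\mathfrak b)-\delta>0$, so $v'|_\calK$ is non-trivial. Its residue field has transcendence degree at least $n-1$. Therefore $v'|_\calK=\beta_0\ord_{E_0}$ for some $\beta_0>0$ and some prime divisor $E_0$ over $U$. Let $x_1,\dots,x_n$ be \'etale coordinates at the generic point of $E_0=\{x_1=0\}$. The form $\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_n\wedge\frac{dt}{t}$ has at most a simple pole along $E$. This means that
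\[
\beta_0(1+\ord_{E_0}\omega)\leq\beta(1+\ord_E\widetilde\omega).
\]
Using \eqref{eq: lct}, \eqref{eq: discrepancy} and $v'(\rho)\geq v(\rho)-\delta$, we obtain
\[
\varepsilon(v(\mathfrak b)-\delta)\leq\beta_0A_{W,\Theta}(E_0)=\beta_0(1+\ord_{E_0}\omega)-\frac{v'(\rho)}r\leq(\kappa+4)\delta .
\]
Since $\kappa$ does not depend on $\delta$, this is false for small $\delta$.
\end{proof}

\subsection{Nefness over a curve}
\begin{prop}\label{prop: nef}
Let $f:X\to C$ be as in Settings \ref{set: general} and \ref{set: curve}. Let $\Delta$ be an effective $\bbQ$-divisor such that $N=-K_{X/C}-\Delta$ is nef and $(W,\Theta)=(X_\Omega,\Delta_\Omega)$ is uniformly klt. Then every $f$-ample Cartier divisor $L$ with $L^{n+1}=0$ is nef.
\end{prop}
\begin{proof}
We use the notation of Section \ref{subsection: trace}. Let $rN$ be Cartier. Each sheaf $\calO_X(\lfloor iN\rfloor)$ with $i\geq0$ is the tensor product of one of $r$ fixed sheaves with a nef line bundle. By Fujita vanishing and Castelnuovo--Mumford regularity, we can therefore choose an ample Cartier divisor $A=jL+\beta_0X_o$, with $j>0$, such that all the sheaves $\calO_X(\lfloor iN\rfloor+A)$ are globally generated. We may also assume that $A|_W$ is $n+1$ times a very ample divisor. Put
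\[
R=\bigoplus_{m\geq0}R_m=\bigoplus_{m\geq0}H^0(W,mA),\qquad U_e=H^0(X,\lfloor qN\rfloor+A)\subset H^0(X,-qK+A).
\]
For homogeneous $s\in R$, put $w(s)=\lim_i\lambda(s^i)/i\geq\lambda(s)$. The limit exists by superadditivity, and it is finite for $s\neq0$ by Lemma \ref{lem: upper bound}. By (S1), (S2) and the binomial formula,
\begin{equation}\label{eq: seminorm}
w(s+s')\geq\min\{w(s),w(s')\},\qquad w(ss')\geq w(s)+w(s'),\qquad w(s^i)=iw(s)\quad(i\geq1).
\end{equation}
Here and below, all elements of $R$ are homogeneous, and sums are taken in a fixed degree.

\emph{Step 1: compatibility with the trace.}
Fix $0\neq\theta\in S^0(A)$, and write $\theta=T^e(\theta_e)$ with $\theta_e\in H^0(W,K+qA)$. For $e\gg0$ the bundle $f_*\calO_X(K+qA)$ is globally generated, so $\lambda(\theta_e)\geq0$. For $s\in R$ we have $\theta s=T^e(\theta_es^q)$, and Lemma \ref{lem: trace} gives $\lambda(\theta s)\geq\lambda(s^q)/q$. In the limit, $\lambda(\theta s)\geq w(s)$.

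Now let $e\geq1$ be arbitrary, $u\in U_e$ and $s\in R_{qm-2}$. Then $u\theta s\in H^0(W,K+q(mA-K))$, so $T^e(u\theta s)\in R_m$. Since $\lambda(u)\geq0$, Lemma \ref{lem: trace} gives
\begin{equation}\label{eq: compatible}
q\,w(T^e(u\theta s))\geq w(s).
\end{equation}

\emph{Step 2: sections of large and of small slope.}
Suppose that $L\cdot\Gamma<0$ for a curve $\Gamma\subset X$. Then $\Gamma$ is horizontal, and $\alpha=(A\cdot\Gamma)/(X_o\cdot\Gamma)$ is less than $\beta_0$. Choose a r rational $\beta$ with $\alpha<\beta<\beta_0$. The divisor $A-\beta X_o$ is $f$-ample and has positive top self-intersection. Its large multiples have no cohomology in degrees at least two, so one of them has a non-zero section by Riemann--Roch. This gives $0\neq s_1\in R$ of positive degree with
\begin{equation}\label{eq: large}
w(s_1)\geq\beta\deg s_1 .
\end{equation}

Choose $0\neq g_0\in R$ vanishing on $\Sing W$, on $\Supp\Theta$ and on the zeros of $\theta$. Let $x_0\in W(\Omega)$ lie over the generic point of $\Gamma$. Choose a smooth projective curve $B\to W$ over $\Omega$ with $g_0|_B\neq0$ and a point $b\in B$ over $x_0$. We claim that there is a constant $\kappa\geq0$ such that
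\begin{equation}\label{eq: germ}
\lambda(s)\leq\alpha\deg s+\kappa\ord_b(s|_B)\qquad\text{whenever $s|_B\neq0$.}
\end{equation}
Over some cover $\pi:C'\to C$, spread $B$ out to a smooth projective surface $S\to C'$ with a morphism to $X$, and spread $b$ out to a section $\Sigma$. For $s\in R_m$, filter $\pi^*f_*\calO_X(mA)$ by the order of vanishing along $\Sigma$. The $i$-th graded piece embeds in $\calO_\Sigma(mA-i\Sigma)$, which has degree $m\alpha\deg\pi-i\Sigma^2$. After passing to a common cover, a subsheaf $\calF$ as in the definition of $\lambda(s)$ maps non-trivially to one of the pieces with $i\leq\ord_b(s|_B)$. This proves \eqref{eq: germ} with $\kappa=|\Sigma^2|/\deg\pi$.

Applying \eqref{eq: germ} to powers of $s$, we get the same bound for $w$. Let $s_0\in R_1$ not vanish at $x_0$. For $i\gg0$, the element $g=g_0s_0^i$ then satisfies
\begin{equation}\label{eq: small}
w(g)<\beta\deg g .
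\end{equation}

\emph{Step 3: making $w$ additive.}
We adapt the standard construction of a multiplicative seminorm, see \cite[Section 1.2]{Ber90}. Consider the functions $v\geq w$ on the homogeneous elements of $R$, with values in $\bbR\cup\{\infty\}$, which satisfy \eqref{eq: seminorm}, \eqref{eq: compatible} and $v(g)=w(g)$. They vanish on $\Omega^\times$. The supremum of a chain is again such a function, so there is a maximal one. We call it $v$.

For $z$ with $v(z)<\infty$, put
\[
v_z(s)=\lim_{i\to\infty}\bigl(v(z^is)-iv(z)\bigr).
\]
The sequence is non-decreasing, so $v_z(s)\geq v(zs)-v(z)\geq v(s)$. The function $v_z$ satisfies \eqref{eq: seminorm}. It satisfies \eqref{eq: compatible} because $T^e(u\theta z^{qi}s)=z^iT^e(u\theta s)$.

Since $v_g(g)=v(g)$, maximality gives $v_g=v$. Thus $v(gs)=v(g)+v(s)$ for all $s$. This implies $v_z(g)=v(g)$ for every $z$ as above, so $v_z=v$ too. We conclude that $v(ss')=v(s)+v(s')$ for all $s$ and $s'$.

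\emph{Step 4: $v$ is a valuation.}
The elements of infinite value span a homogeneous prime ideal $\mathfrak p\subset R$ which does not contain $g$. Let $\xi\in W=\Proj R$ be the corresponding point. Then $v_0(s/s')=v(s)-v(s')$ defines a function on $\calO_{W,\xi}$ which is infinite exactly on the maximal ideal $\mathfrak m_\xi$.

Fix $z\in R_1\setminus\mathfrak p$. Given $h\in\calO_{W,\xi}$, write $z^{-2}h=s/s'^q$ with $s'\in R_m\setminus\mathfrak p$ and $s\in R_{qm-2}$. For $u\in U_e$ we get $T^e(u\theta z^{-2}h)=T^e(u\theta s)/s'\in\calO_{W,\xi}$, and \eqref{eq: compatible} becomes
\begin{equation}\label{eq: local}
q\,v_0\bigl(T^e(u\theta z^{-2}h)\bigr)\geq v_0(h)-2v(z).
\end{equation}
By the choice of $g_0$, the point $\xi$ is smooth, lies outside $\Supp\Theta$, and is not a zero of $\theta$. So for a suitable $u\in U_1$, the function $u\theta z^{-2}$ generates $\calO_W((1-p)K_W)$ at $\xi$. By \eqref{eq: local}, every homomorphism $F_*\calO_{W,\xi}\to\calO_{W,\xi}$ then sends $F_*\mathfrak m_\xi$ into $\mathfrak m_\xi$. As $F_*\calO_{W,\xi}$ is free, this says that $\mathfrak m_\xi\subset\mathfrak m_\xi^{[p]}$. Hence $\mathfrak m_\xi=0$, and $v_0$ is a real valuation of $\Omega(W)$.

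It is non-trivial. Otherwise $v(s)/\deg s$ would not depend on $s$, contrary to \eqref{eq: large} and \eqref{eq: small}.

\emph{Step 5: conclusion.}
Let $x$ be the centre of $v_0$, let $\rho$ be an equation of $r(K_W+\Theta)$ at $x$, and put $a=v_0(\rho)/r$. Write $q=lr+i$ with $0\leq i<r$. The stalk of $\calO_W(\lfloor qN\rfloor+A)$ at $x$ is $\rho^l$ times the stalk of $\calO_W(\lfloor iN\rfloor+A)$, and it is generated by $U_e$. So some non-zero $u\in U_e$ has $v_0(u)\leq qa+\gamma_0$, where $\gamma_0$ does not depend on $e$. With this $u$, replacing $h$ by $h/(u\theta z^{-2})$ turns \eqref{eq: local} into \eqref{eq: bad valuation} for $v_0$. This contradicts Proposition \ref{prop: valuation}.
\end{proof}

\subsection{Arbitrary bases}
In Settings \ref{set: general}, call an $f$-ample Cartier divisor $L$ \textbf{normalized} if the divisor class $f_*(L^{n+1})$ on $Y$ is numerically trivial. Such divisors exist. Indeed, if $A$ is ample on $X$ and has degree $\nu$ on the generic fibre, then $(n+1)\nu A-f^*f_*(A^{n+1})$ is normalized by the projection formula.

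\begin{thm}\label{thm: klt in text}
In Settings \ref{set: general}, let $p>0$ and let $\Delta$ be an effective $\bbQ$-divisor on $X$. Assume that $N=-K_{X/Y}-\Delta$ is nef and that the geometric generic fibre of $(X,\Delta)$ is uniformly klt. Then every normalized $L$ is nef and satisfies $N\cdot L^n\cdot H^{d-1}=0$. Hence the equivalent conditions of Theorem \ref{thm: criterion in text} hold, and for $y\in Y(k)$ the fibration $f$ is an $(X_y,\Delta_y)$-bundle associated to $P$.
\end{thm}
\begin{proof}
It suffices to prove that $L$ is nef. In that case $N\cdot L^n\cdot H^{d-1}\geq0$, and Theorem \ref{thm: criterion in text} gives the opposite inequality. We may assume that $k$ is algebraically closed, and we use induction on $d$ over all such fields. The case $d=1$ is Proposition \ref{prop: nef}.

Let $d\geq2$ and $y\in Y(k)$, and use Settings \ref{set: slice}. After extending $k$, we take $H_0$ and $H_1$ to be the geometric generic members of their linear systems. Their generic points lie over the generic point of the original base. So the geometric generic fibres over $H_0$ and $H_1$ are uniformly klt by Lemma \ref{lem: uniformly klt}.

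\emph{Step 1: $X_i$ is integral and regular in codimension one.}
Write $X_i=S+V$, where $S$ is the unique component dominating $H_i$. Let $Z$ be the normalization of $S$, and let $\Lambda\geq0$ be the different of $V+\Delta$ on $Z$. Then $K_{Z/H_i}+\Lambda\sim_\bbQ-N|_Z$, and $\Lambda$ is the restriction of $\Delta$ over the generic point of $H_i$. By induction, $(Z,\Lambda)\to H_i$ is an associated bundle. In particular, $\Lambda$ contains no fibre and has no vertical component.

Let $\zeta\in S$ be a vertical point of codimension one. Let $\mu:\widetilde X\to\Spec\calO_{X,\zeta}$ be the minimal resolution of this two-dimensional local scheme, and write
\[
K_{\widetilde X}+\widetilde S+\Gamma=\mu^*(K_X+S+V+\Delta),
\]
where $\widetilde S$ is the strict transform of $S$. By the negativity lemma, $\Gamma$ is effective and contains every exceptional curve. Over $\zeta$, the divisor $\Lambda$ is the sum of $\Gamma|_Z$ and the conductor of $Z\to\widetilde S$. Since it vanishes there, $\mu$ is an isomorphism, $S$ is regular at $\zeta$, and $\zeta\notin\Supp V$.

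Suppose that $V\neq0$. As $X_i$ is connected, $S$ meets $V$. If $\zeta$ is a generic point of the intersection, we have just shown that $\dim\calO_{X,\zeta}\geq3$. The completion of $\calO_{X,\zeta}$ is a domain, and a hypersurface in a complete local domain of dimension at least three has connected punctured spectrum \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}. But $S$ and $V$ disconnect the punctured spectrum of $\calO_{X_i,\zeta}$. Hence $V=0$ and $X_i=S$.

\emph{Step 2: all geometric fibres are uniformly klt.}
By the projection formula, $L|_{Z_i}$ is normalized. By induction, the hypotheses of Lemma \ref{lem: slice} hold. So $X_1=Z_1$, the fibre $X_y$ is normal, and $f$ is flat along it. Near the smooth points of $X_y$, both $X$ and $X_1$ are smooth and $\Lambda=\Delta|_{X_1}$. Thus $\Delta$ does not contain $X_y$, and $(X_y,\Delta_y)$ is a fibre of the associated bundle $(Z_1,\Lambda)\to H_1$. By Lemma \ref{lem: uniformly klt}, it is uniformly klt. This argument applies over every algebraically closed extension of $k$, and so to every geometric point of $Y$.

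\emph{Step 3: $L$ is nef.}
Let $C\to Y$ be a non-constant morphism from a smooth projective curve. By Step 2, $X_C=X\times_YC$ is a normal variety, and $X_C\to C$ is smooth outside a set of codimension at least two. Pulling back $\Delta$ over the smooth locus of $f$ gives an effective divisor $\Delta_C$ with $K_{X_C/C}+\Delta_C\sim_\bbQ-N|_{X_C}$. The geometric generic fibre of $(X_C,\Delta_C)$ is uniformly klt, and $(L|_{X_C})^{n+1}=0$ because $f$ is flat and $L$ is normalized. By Proposition \ref{prop: nef}, $L|_{X_C}$ is nef. Every curve in $X$ lies in a fibre or in the image of some $X_C$, so $L$ is nef.
\end{proof}

Together with Lemma \ref{lem: uniformly klt}, this proves Theorem \ref{thm: klt}.

\section{Finiteness of the structure group}\label{section: finite}
We first observe that the log canonical divisor of a klt pair is negative on the general orbit of a one-parameter group.

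\begin{lem}\label{lem: orbit}
Let $(W,\Theta)$ be a projective klt pair over an algebraically closed field. Let $\bbG_a$ or $\bbG_m$ act non-trivially on $W$, preserving $\Supp\Theta$. Then the closure $\ell$ of a general orbit satisfies $(K_W+\Theta)\cdot\ell<0$.
\end{lem}
\begin{proof}
By Rosenlicht's theorem in the form of \cite[Theorem 2]{Bri21}, a dense stable open subset of $W$ is isomorphic to $O\times S$, where $O$ is $\mathbb A^1$ or $\mathbb A^1\setminus\{0\}$ and the fibres over $S$ are the orbits. Shrinking $S$, we may assume that $S$ is smooth, that $O\times S$ misses $\Supp\Theta$, and that the inclusion extends to a birational morphism $\mu:\bbP^1\times S\to W$. Write $\mu^*(K_W+\Theta)=K_{\bbP^1\times S}+B$. Then $B$ is supported on at most two sections over $S$, and its coefficients are less than one. So $K_{\bbP^1\times S}+B$ has negative degree on the fibres.
\end{proof}

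\begin{thm}\label{thm: finite in text}
In Theorem \ref{thm: klt in text}, let $y\in Y(k)$, and assume that $N\equiv M$ for a semi-ample $\bbQ$-divisor $M$. Then $G$ acts on $X_y$ through a finite quotient $\overline G$, and $(X,\Delta)\to Y$ becomes a product over the composite of a finite \'etale cover and a power of Frobenius.
\end{thm}
\begin{proof}
Replace $L$ by a multiple as in Proposition \ref{prop: Tannaka}. The group $G$ acts on $X_y\subset\bbP(\calR_1|_y)$ through its image $\overline G$ in the projective linear group. Suppose that $\overline G$ has positive dimension. Then $\overline G_{\overline k}$ contains $\bbG_a$ or $\bbG_m$. This subgroup acts non-trivially on $W=(X_y)_{\overline k}$, because $W$ is integral and spans the projective space. The pair $(X_y,\Delta_y)_{\overline k}$ is klt by Lemma \ref{lem: uniformly klt}. So Lemma \ref{lem: orbit} gives an orbit $O$ whose closure $\ell$ satisfies $M\cdot\ell>0$.

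Since $M$ is semi-ample, there are $j>0$ and a divisor $D\in|jM|$, defined over $k$, which misses the non-empty finite set $\ell\setminus O$. By Theorem \ref{thm: klt in text}, $D\cdot L^n\cdot H^{d-1}=0$. Proposition \ref{prop: boundary} over $\overline k$ and Proposition \ref{prop: Tannaka} show that $D_y$ is $G$-stable. It does not contain $\ell$, so it misses $O$ as well. Hence $M\cdot\ell=0$, a contradiction.

Thus $\overline G$ is finite, and $f$ is associated to the finite torsor $\overline P=P\times^G\overline G$. Let $Y'$ be a connected component of the \'etale cover $\overline P/\overline G^0\to Y$, where $\overline G^0$ is the identity component. The part of $\overline P$ over $Y'$ is a finite universal homeomorphism onto $Y'$, so some power of the Frobenius of $Y'$ factors through it. Over the resulting cover the torsor $\overline P$ has a section, and $(X,\Delta)$ becomes a product.
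\end{proof}

\end{document}
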